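\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\SL{\mathbf{SL_3}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\title{A short proof that $H^2(\SL(\ZZ[t]);\QQ)$\\ is infinite dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the second rational cohomology of $\SL(\ZZ[t])$ has infinite dimension. The classes are cup products on a unipotent subgroup. They extend to the whole group by excision, and pairs of commuting matrices detect them.
\end{abstract}

\section{Introduction}

By a theorem of Krsti\'c--McCool \cite{KM}, the group $\SL(\ZZ[t])$ has no finite presentation. Bux--Mohammadi--Wortman \cite{BMW} showed that $\mathbf{SL_n}(\ZZ[t])$ fails to be of type $FP_{n-1}$. Wendt \cite{Wendt} showed that homotopy invariance fails for the second homology of elementary groups of rank two over domains that are not fields.

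Wortman \cite{Wortman} used Euclidean buildings to produce infinitely generated cohomology groups for arithmetic groups over function fields, and Cobb \cite{Cobb} obtained a similar result for $\mathbf{SL_2}(\ZZ[t,t^{-1}])$. Cesa--Kelly \cite{CK} applied this method to $\SL(\ZZ[t])$ and stated the theorem that is the subject of this note.

\begin{theorem}\label{thm:main}
The vector space $H^2(\SL(\ZZ[t]);\QQ)$ has infinite dimension.
\end{theorem}

Their argument uses the building, Soul\'e's fundamental domain \cite{Soule}, a Morse function, an auxiliary $2$-connected complex and a spectral sequence. Goroff \cite{Goroff} pointed out gaps in it; in particular, its cocycles are not shown to be nonzero. By a longer argument in the building, he proved the weaker statement in which $\SL(\ZZ[t])$ is replaced by its congruence subgroup of level $(3,t)$. The proof below treats the full group. It uses only division of polynomials and basic singular cohomology.

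First, we pass to a conjugate $\Gamma$ of $\SL(\ZZ[t])$ whose upper triangular subgroup $N$ is unipotent. Next, we use norms on $\QQ(t)^3$ to find an open set $V$, associated with $N$, in a classifying space for $\Gamma$. The boundary of $V$ is covered by two collars. Each of the two superdiagonal entries of $N$ gives classes in $H^1(V;\QQ)$ that vanish on one of the collars. A product of two such classes, one for each entry, vanishes on the union of the collars and so extends by zero. Finally, we evaluate these products on tori.

The idea of building classes in a cusp, here by multiplying coefficients of the two superdiagonal entries, comes from \cite{Wortman,CK,Goroff}. Goroff removes the diagonal signs by a congruence modulo $(3,t)$, and Lemma~\ref{lem:flag} makes that congruence automatic by a choice of flag. The space of norms is that of Goldman--Iwahori \cite{GI}. Lemmas~\ref{lem:round} and~\ref{lem:cusp} are classical reduction theory (compare \cite{Soule}), and we include their proofs. The vanishing of the product is the familiar cup-length argument from Lusternik--Schnirelmann theory.

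\section{Preliminaries}

Write $R=\QQ[t]$, $K=\QQ(t)$ and $G=\SL(R)$. Let $B\leqslant G$ be the upper triangular subgroup, and let $U\leqslant B$ consist of the matrices with $1$'s on the diagonal. Let $F_i\subseteq K^3$ be the span of the first $i$ standard basis vectors $e_1,\dots,e_i$, with $F_0=0$. The coordinates of $v\in K^3$ are $v_1,v_2,v_3$. All cohomology has rational coefficients.

\subsection{A Flag Stabilizer}

We work with the following conjugate of $\SL(\ZZ[t])$ in $G$:
$$\Gamma=g^{-1}\,\SL(\ZZ[t])\,g,\qquad
g=\begin{pmatrix}1&0&0\\ t/3&1&0\\ t^2/9&0&1\end{pmatrix}.$$
Put $N=\Gamma\cap B$.

\begin{lemma}\label{lem:flag}
$N\leqslant U$.
\end{lemma}

\begin{proof}
Let $A=A(t)\in\SL(\ZZ[t])$, and suppose that $g^{-1}Ag\in B$ has diagonal entries $\epsilon_1,\epsilon_2,\epsilon_3$. These are units of $R$, so they are rational numbers. They are therefore the eigenvalues of the integer matrix $A(0)$, and hence are integers. Their product is $1$, so each is $\pm1$.

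Substitute $t=3s$ in the equation $Age_1=\epsilon_1ge_1$ and reduce modulo $3$. This gives
$$\bigl(A(0)-\epsilon_1I\bigr)\,(1,s,s^2)^{T}=0\quad\text{in }\mathbb F_3[s]^3,$$
so $A(0)\equiv\epsilon_1I\pmod 3$. Thus the three signs $\epsilon_i$ are congruent modulo $3$, and so they are equal. Since their product is $1$, they all equal $1$.
\end{proof}

\subsection{The Space of Norms}

Give $K$ the absolute value $|p/q|=2^{\deg p-\deg q}$, with $|0|=0$. For $m\geq0$ define
$$x_m(v)=\max\{|v_1|,\ 2^m|v_2|,\ 4^m|v_3|\}\qquad(v\in K^3).$$
Let $X$ be the set of functions $x\colon K^3\to[0,\infty)$ such that
$$x(fv)=|f|\,x(v),\qquad x(v+w)\leq\max\{x(v),x(w)\}\qquad(f\in K,\ v,w\in K^3)$$
and $c^{-1}x_0\leq x\leq cx_0$ for some constant $c=c(x)\geq 1$. The formula
$$\rho(x,y)=\sup_{v\neq0}\,\bigl|\log_2x(v)-\log_2y(v)\bigr|$$
defines a metric on $X$, and $G$ acts isometrically by $(hx)(v)=x(h^{-1}v)$.

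The space $X$ is contractible, by the homotopy $(x,s)\mapsto\max\{(1-s)x,\,sx_0\}$. This map is continuous for $0<s<1$ because scaling and pointwise maximum are continuous. It equals $(1-s)x$ near each point of $X\times\{0\}$, and $sx_0$ near each point of $X\times\{1\}$, so it is continuous there too.

For $i=1,2,3$ put
$$d_i(x)=\inf\{x(v):v\in e_i+F_{i-1}\}>0.$$
Each function $\log_2d_i$ is $1$-Lipschitz and $U$-invariant. By homogeneity,
\begin{equation}\label{eq:lower}
x(v)\geq|v_i|\,d_i(x)\qquad\text{for all }v\in F_i.
\end{equation}

\subsection{The Cusp and its Collars}

Define $U$-invariant open subsets of $X$ by
$$W=\{x:d_1(x)<d_2(x)<d_3(x)\},\qquad
W_i=\{x\in W:d_{i+1}(x)<2d_i(x)\}\quad(i=1,2).$$

\begin{lemma}\label{lem:round}
If $x\in W$ and $r>d_i(x)$, then some $v\in R^3\cap(e_i+F_{i-1})$ has $x(v)<r$.
\end{lemma}

\begin{proof}
For $j<i$ we have $r>d_j(x)$, so by induction there are vectors $v^{(j)}\in R^3\cap(e_j+F_{j-1})$ with $x(v^{(j)})<r$. They form a basis of $F_{i-1}$. By the definition of $d_i$, some vector $w=e_i+\sum_{j<i}c_jv^{(j)}$ with $c_j\in K$ has $x(w)<r$. Divide with remainder to write $c_j=p_j+c_j'$, where $p_j\in R$ and $|c_j'|<1$. Then
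$$v=e_i+\sum_{j<i}p_jv^{(j)}=w-\sum_{j<i}c'_jv^{(j)}$$
has polynomial entries and satisfies $x(v)<r$.
\end{proof}

\begin{lemma}\label{lem:cusp}
If $\gamma\in\Gamma$ and $\gamma W\cap W\neq\emptyset$, then $\gamma\in N$.
\end{lemma}

\begin{proof}
Let $L(x,r)$ be the $K$-span of $\{v\in R^3:x(v)<r\}$. Then $L(\gamma x,r)=\gamma L(x,r)$.

We claim that if $x\in W$, then $L(x,r)=F_k$, where $k$ is the number of indices $i$ with $d_i(x)<r$. Lemma~\ref{lem:round} gives $F_k\subseteq L(x,r)$. Conversely, let $v\in R^3$ have $x(v)<r$, and let $v_i$ be its last nonzero coordinate. Since $|v_i|\geq1$, inequality \eqref{eq:lower} gives $d_i(x)<r$. Hence $i\leq k$ and $v\in F_k$, which proves the claim.

So for $x\in W$, the subspaces $L(x,r)$ with $r>0$ are exactly $F_0,\dots,F_3$. If both $x$ and $\gamma x$ lie in $W$, then $\gamma$ preserves this flag, and so $\gamma\in\Gamma\cap B$.
\end{proof}

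\begin{lemma}\label{lem:collar}
Let $u\in U$. If a path in $W_i$ joins a point $x$ to $ux$, then the entry $u_{i,i+1}$ is a constant polynomial.
\end{lemma}

\begin{proof}
For $y\in W_i$, Lemma~\ref{lem:round} provides a vector
$$v\in R^3\cap(e_{i+1}+F_i)\quad\text{with}\quad y(v)<2d_i(y).$$
If $v'$ is another such vector, then \eqref{eq:lower} applied to $v-v'$ gives $|v_i-v_i'|<2$, so the polynomial $v_i-v_i'$ is constant. Thus the class $\theta(y)$ of $v_i$ in the additive group $R/\QQ$ depends only on $y$.

The function $\theta$ is locally constant, because the same $v$ serves for all points near $y$. The vector $uv$ serves for $uy$, so $\theta(uy)=\theta(y)+u_{i,i+1}$. The hypothesis gives $\theta(ux)=\theta(x)$, and therefore $u_{i,i+1}\in\QQ$.
\end{proof}

\section{Construction of a Classifying Space}

Let $E$ be the universal cover of a $K(\Gamma,1)$ complex. The diagonal action of $\Gamma$ on the contractible space $E\times X$ is a covering space action. Hence
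$$M=\Gamma\backslash(E\times X)$$
has singular cohomology $H^*(M)\cong H^*(\Gamma)$. By Lemma~\ref{lem:flag}, $N$ preserves $W$, $W_1$ and $W_2$, so we may set
$$V=N\backslash(E\times W),\qquad V_i=N\backslash(E\times W_i),\qquad D=V-(V_1\cup V_2).$$

\begin{proposition}\label{prop:M}
The natural map $V\to M$ identifies $V$ with an open subset of $M$, and $D$ with a closed subset of $M$.
\end{proposition}

\begin{proof}
The map is continuous and open, and it is injective by Lemma~\ref{lem:cusp}. The preimage of $D$ in $E\times X$ is $E\times\Gamma C$, where
$$C=W-(W_1\cup W_2)=\{x\in X:d_2(x)\geq2d_1(x),\ d_3(x)\geq2d_2(x)\}.$$
The set $C$ is closed and $N$-invariant. Since each $\log_2d_i$ is $1$-Lipschitz, every point at distance less than $1/2$ from $C$ lies in $W$. By Lemma~\ref{lem:cusp}, distinct $\Gamma$-translates of $C$ are therefore at least $1/2$ apart. So their union $\Gamma C$ is closed.
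\end{proof}

\section{Cocycles and Cycles in $M$}

Define homomorphisms $\alpha,\beta_n\colon N\to\QQ$, for $n\geq2$, by
$$\alpha(u)=\text{the coefficient of $t$ in }u_{12},\qquad
\beta_n(u)=\text{the coefficient of $t^n$ in }u_{23}.$$
We regard them as classes in $H^1(V)$ by pulling back along $V\to N\backslash E$. Explicitly, if a loop in $V$ lifts to a path in $E\times W$ from $z$ to $uz$, then the values of these classes on the loop are $\alpha(u)$ and $\beta_n(u)$.

\begin{lemma}\label{lem:cocycle}
For each $n\geq2$, the class $\alpha\smile\beta_n\in H^2(V)$ is the restriction of a class $\Phi_n\in H^2(M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collar}, $\alpha$ vanishes on every loop in $V_1$, and $\beta_n$ vanishes on every loop in $V_2$. So these classes lift to $H^1(V,V_1)$ and $H^1(V,V_2)$, respectively. As $V_1$ and $V_2$ are open, the relative cup product \cite[\S3.2]{Hatcher} of the lifts is defined. It is a lift of $\alpha\smile\beta_n$ to
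$$H^2(V,V_1\cup V_2)=H^2(V,V-D)\cong H^2(M,M-D).$$
The isomorphism is excision, which applies by Proposition~\ref{prop:M}. Take $\Phi_n$ to be the image of this lift in $H^2(M)$.
\end{proof}

\begin{lemma}\label{lem:cycle}
For each $m\geq2$ there is a class $\sigma_m\in H_2(V;\QQ)$ such that $\langle\alpha\smile\beta_n,\sigma_m\rangle=81^2\,\delta_{nm}$ for all $n\geq2$.
\end{lemma}

\begin{proof}
For $j\geq1$ let
$$\gamma_j=I+81\,t^jJ,\qquad J=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix}.$$
These matrices commute with one another. They lie in $N$, because $g\gamma_jg^{-1}=I+t^j(9g)J(9g^{-1})$ has entries in $\ZZ[t]$.

For $j\leq m$ we have $x_m(t^jJv)\leq x_m(v)$ for all $v$. Both $\gamma_j$ and $\gamma_j^{-1}$ are polynomials in $t^jJ$ with rational coefficients, so neither increases $x_m$. Hence $\gamma_j$ fixes $x_m$. Also $d_i(x_m)=2^{(i-1)m}$, so $x_m\in W$.

Consider the homomorphism $\ZZ^2\to N$ sending the standard generators to $\gamma_1$ and $\gamma_m$, and choose a map $f\colon\RR^2\to E$ that is equivariant with respect to it. Then $z\mapsto(f(z),x_m)$ descends to a map from the torus $\RR^2/\ZZ^2$ to $V$. Let $\sigma_m$ be the image of the fundamental class. The cup product on a torus is a determinant, so
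\[
\langle\alpha\smile\beta_n,\sigma_m\rangle
=\alpha(\gamma_1)\beta_n(\gamma_m)-\alpha(\gamma_m)\beta_n(\gamma_1)=81^2\,\delta_{nm}.\qedhere
\]
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cycle}, the classes $\alpha\smile\beta_n$ for $n\geq2$ are linearly independent in $H^2(V)$. By Lemma~\ref{lem:cocycle} they are the restrictions of the classes $\Phi_n$, which are therefore linearly independent in
\[
H^2(M)\cong H^2(\Gamma;\QQ)\cong H^2(\SL(\ZZ[t]);\QQ).\qedhere
\]
\end{proof}

\begin{rmk}
The conjugation by $g$ cannot be omitted. On the unipotent upper triangular subgroup of $\SL(\ZZ[t])$ itself, conjugation by $\mathrm{diag}(-1,-1,1)$ fixes $\alpha$ and negates $\beta_n$. Inner automorphisms act trivially on cohomology, so the products $\alpha\smile\beta_n$ on that subgroup do not extend to $\SL(\ZZ[t])$.
\end{rmk}

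\end{document}
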